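\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lip}{\mathsf{Lip}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rd}{rd}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Optimal Dependence on the Accuracy in Active Regression\\ with an Unknown Lipschitz Link}
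\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem $\min_{f,x}\norm{f(Ax)-b}_p^p$, where $f$ ranges over $1$-Lipschitz links, $A\in\R^{n\times d}$ is given and the entries of $b$ must be queried. In, Li, Tai and Wu obtained a $(1+\eps)$-approximation, with the usual additive term, from $O(d^{1\vee p/2}\eps^{-(p\vee2)}\poly\log n)$ non-adaptive queries. The exponent $p\vee 2$ is optimal for a prescribed link. We show that an unknown link allows polynomial savings. For $1<p<2$, large $d$ and up to $\poly\log n$ factors, the query complexity is $d/\eps^{p}$ with adaptive queries and $d/\eps^{1+p/2}$ with non-adaptive ones. For $p\ge2$ and large $d$ and $n$, the adaptive complexity is $\tilde\Theta(d^{p/2}/\eps^p+(\log n)/\eps^{p-1+1/p})$.
\end{abstract}

\section{Introduction}

In active $\ell_p$-regression one knows a matrix $A\in\R^{n\times d}$, pays for each entry read from $b\in\R^n$, and seeks a $(1+\eps)$-approximate minimizer of $\norm{Ax-b}_p$. For $1<p\le2$ this takes $\tilde O(d/\eps)$ queries~\cite{CP19,MMWY22}. The \emph{single-index model} applies a link function to each entry of $Ax$. If the link is also to be learned, the problem is
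\begin{equation}\label{eq:problem}
\OPT=\min_{f\in\lip_1,\;x\in\R^d}\norm{f(Ax)-b}_p^p,
\end{equation}
where $\lip_1$ consists of the $1$-Lipschitz functions $f:\R\to\R$ with $f(0)=0$. Let $(f^*,x^*)$ be a minimizer with $\norm{Ax^*}_p$ as small as possible. The task is to return, with probability at least $0.9$, a pair $(\hat f,\hat x)\in\lip_1\times\R^d$ such that
\begin{equation}\label{eq:goal}
\norm{\hat f(A\hat x)-b}_p^p\le(1+\eps)\norm{f^*(Ax^*)-b}_p^p+\eps\norm{Ax^*}_p^p .
\end{equation}

Gajjar, Hegde and Musco~\cite{GHM23} introduced guarantees with this additive term, for $p=2$, a known link and a constant in place of $1+\eps$. Gajjar et al.~\cite{GTX24} made the number of queries nearly linear in $d$ and allowed an unknown link. For a known link and any $p\ge1$, Li and Tai~\cite{LT25} reached the factor $1+\eps$ with $\tilde O(d^{1\vee p/2}/\eps^{p\vee2})$ queries, and proved that $\Omega(d/\eps^2)$ are needed. The closest work to ours is that of In, Li, Tai and Wu~\cite{ILTW26}. Their main theorem achieves \eqref{eq:goal} with
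\begin{equation}\label{eq:old}
O\bigl(d^{1\vee p/2}\,\eps^{-(p\vee2)}\poly\log n\bigr)
\end{equation}
non-adaptive queries. They also prove a nearly matching lower bound for a known link when $p>2$.

These lower bounds suggest that the exponent of $\eps$ in \eqref{eq:old} is optimal. However, they require the algorithm to use a prescribed link, whereas in \eqref{eq:goal} it may choose $\hat f$. We show that this changes the exponent.

\subsection{Our Results}

Our main result is an adaptive algorithm. Here $\tilde O(Q)$ means $O(Q\poly\log Q)$.

\begin{theorem}[Informal version of Theorem~\ref{thm:adaptive}]\label{thm:i1}
For every $p>1$, the guarantee \eqref{eq:goal} can be achieved with
\[
\tilde O\left(\frac{d^{1\vee p/2}}{\eps^{p}}+\frac{\log n}{\eps^{(p\vee2)-1+1/p}}\right)
\]
adaptive queries.
\end{theorem}

For $1<p<2$ the leading term drops from $d/\eps^2$ to $d/\eps^p$, below the lower bound for a known link. Part of this saving needs no adaptivity.

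\begin{theorem}[Informal version of Theorem~\ref{thm:nonadaptive}]\label{thm:i2}
For $1<p<2$, the guarantee \eqref{eq:goal} can be achieved with $O(d\,\eps^{-1-p/2}\log n)$ non-adaptive queries.
\end{theorem}

Both theorems hold with any pair in place of $(f^*,x^*)$ on the right of \eqref{eq:goal}. Our lower bounds hold for \eqref{eq:goal} as written.

\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]
Let $p>1$, let $d\ge\eps^{-c}$ for some fixed $c>0$, and let $n\ge\poly(d/\eps)$. Every algorithm needs
\[
\Omega\left(\frac{d^{1\vee p/2}}{\eps^{p}}+\frac{\log n}{\eps^{\frac32\vee(p-1+\frac1p)}}\right)
\]
queries. If $p\le2$, every non-adaptive algorithm needs $\Omega(d\,\eps^{-1-p/2}\log n)$ queries.
\end{theorem}

In this range Theorem~\ref{thm:i2} is optimal up to a constant. Theorem~\ref{thm:i1} is optimal up to the factors hidden in $\tilde O$ for all $p\ge2$, and for $1<p<2$ when $d\ge\eps^{-1}\log n$. For $1<p<2$ we do not determine the lower-order term, whose exponent is $1+1/p$ in the upper bound and $3/2$ in the lower bound.

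Three limitations should be noted. We do not treat $p=1$. We count queries only, and our algorithms are not computationally efficient. Finally, we use the fact that \eqref{eq:goal} allows any $\hat f\in\lip_1$ and does not bound $\norm{A\hat x}_p$. By the lower bound of~\cite{LT25}, the savings for $p<2$ cannot extend to arbitrary subclasses of $\lip_1$. In Theorem~\ref{thm:i2} as stated, $\norm{A\hat x}_p$ can nevertheless be kept bounded (Remark~\ref{rem:erm}).

\subsection{Technique Overview}

\paragraph{Upper Bound.} The vectors $f(Ax)$ fill a linear subspace of $\R^n$ (Lemma~\ref{lem:adm}). Its dimension may be $n$, so linear regression on it is useless. Still, linear combinations of models are legal outputs, and this lets us use the curvature of the loss. Convexity similarly separates the rates $1/\eps$ and $1/\eps^2$ in constrained least squares~\cite{GKMMZ26}.

The adaptive algorithm improves a predictor $\hat h$ in rounds, each closing a $1/\poly\log$ fraction of the gap to the best model. By chaining, it is enough to add a constant to $\hat h$ on a suitable set of rows. The difficulty is that the residual $r=b-\hat h$ may be concentrated on this unknown set. We therefore learn a sampling density $q$ that dominates $|r|^p$ on average over the set, apart from a small exceptional part (Lemma~\ref{lem:forecast}). When we sample from $q$, the variance of our estimates is controlled by the curvature. The exceptional part is responsible for the term $d^{1\vee p/2}/\eps^p$. The construction of $q$ adapts ideas from defensive forecasting~\cite{VTS05}, the minimax proof of calibration~\cite{Hart} and multicalibration~\cite{HKRR18}.

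The non-adaptive algorithm samples by Lewis weights and regularizes as in~\cite{GTX24,LT25,ILTW26}, but returns the midpoint of two models. It is a variant of the star and midpoint estimators~\cite{Aud07,Vij21,KRV24}, analysed by an offset inequality as in~\cite{LRS15}. To lose only one logarithm, we encode $x$ by the mistakes of a perceptron, following Zhang~\cite{Zhang02}, and make the code lengths summable over scales. The single-scale estimate is classical~\cite{BLM89}. Dai and Kosov~\cite{DK26} use a related summable approximation to discretize $L_p$ norms.

\paragraph{Lower Bound.} We build many directions, any one of which a Lipschitz link can isolate from the others. Hiding one large label among their copies gives the term $d^{1\vee p/2}/\eps^p$, by the short-list argument of~\cite{ILTW26}. The other bounds hide slightly biased coins among copies of rows of geometrically decreasing length.

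\section{Preliminaries}

\paragraph{Notation.} We write $\vee$ and $\wedge$ for maximum and minimum, $|\cdot|$ for the Euclidean norm and $a_i$ for the $i$-th row of $A$. The exponent $p>1$ is fixed and $\eps$ is sufficiently small. The constants $C,c$ and those implicit in $O$, $\lesssim$ and $\asymp$ may depend on $p$. Put
\[
\bar p=p\vee2,\quad p'=\frac p{p-1},\quad \kappa=\bar p-\frac1{p'},\quad D=d^{\bar p/2},\quad K=\log n,\quad L=\log\frac{dK}\eps .
\]

\paragraph{Admissible vectors.} A vector is \emph{admissible} if it has equal entries at equal rows of $A$ and vanishes at zero rows. A subset of $[n]$ is admissible if its indicator is.

\begin{lemma}\label{lem:adm}
The vectors $f(Ax)$ with $f\in\lip_1$ and $x\in\R^d$ are exactly the admissible vectors.
\end{lemma}
\begin{proof}
Each $f(Ax)$ is admissible. Conversely, let $h$ be admissible. For generic $x$, distinct nonzero rows have distinct nonzero inner products with $x$. Once $x$ is multiplied by a large number, the piecewise linear interpolant of $(0,0)$ and the points $(\inner{a_i}x,h_i)$ is $1$-Lipschitz.
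\end{proof}

For the upper bounds we may delete zero rows and assume that $A$ has rank $d$. We may also assume $n\ge d/\eps$, since otherwise we can read all of $b$. Thus $L\lesssim K$.

\paragraph{Lewis weights.} By Lewis's theorem~\cite{Lewis78}, after a linear change of the variable $x$ there is a probability vector $\mu$ for which the vectors $u_i=a_i/\mu_i^{1/p}$ satisfy $|u_i|^2=d$ and $\sum_i\mu_iu_iu_i^\top=I_d$. Let $\cX=\{x:\norm{Ax}_p\le1\}$ and take $x\in\cX$. If $p\ge2$ then $|x|\le1$, and if $p<2$ then $|x|^2=\sum_i\mu_i\inner{u_i}x^2\le(\sqrt d|x|)^{2-p}$. In both cases $\sqrt d\,|x|\le D^{1/p}$.

Round each $\mu_i$ up to a power of two and normalize, obtaining a probability vector $\nu\ge\mu/2$. In the upper bounds we divide the $i$-th entry of every vector, including $b$, by $\nu_i^{1/p}$ and view the result as a function in $L_p(\nu)$. This preserves $p$-norms and admissibility. Integrals are with respect to $\nu$, and we also write $\nu(F)=\int F$. The vectors $Ax$ and $f(Ax)$ become
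\[
v_x(i)=\inner{y_i}x,\qquad h_{f,x}(i)=\nu_i^{-1/p}f\bigl(\nu_i^{1/p}v_x(i)\bigr),\qquad\text{where } y_i=a_i/\nu_i^{1/p}.
\]
We have $|y_i|\le2\sqrt d$, so $|h_{f,x}|\le|v_x|\le M:=2D^{1/p}$ for $x\in\cX$.

Let $\zeta=e^{-10pL}$ and call row $i$ \emph{light} if $\nu_i<\zeta/n$. The light rows have total measure at most $\zeta$. The other rows fall into $O(K)$ \emph{blocks} according to the value of $\nu_i$. On each block, $h_{f,x}$ is a function in $\lip_1$ applied to $v_x$.

\paragraph{Curvature.} Let $\psi(r)=|r|^{p-1}\sgn r$ and $B(r,g)=|r-g|^p-|r|^p+p\psi(r)g$. Then
\begin{equation}\label{eq:B}
B(r,g)\asymp g^2(|r|+|g|)^{p-2},\qquad B(r,\theta g)\lesssim|\theta|^{p\wedge2}B(r,g)\quad(|\theta|\le1).
\end{equation}
The first relation follows from Taylor's formula when $|g|\le|r|/2$, and from strict convexity and homogeneity otherwise. It implies the second.

\paragraph{Approximation at all scales.} Put $\delta_k=2^{-k}M$ and $\rd_k(s)=\delta_k\sgn(s)\bigl(0\vee(\lfloor|s|/\delta_k\rfloor-2)\bigr)$. This is a multiple of $\delta_k$, and
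\begin{equation}\label{eq:round}
|s-g|\le2\delta_k\quad\Longrightarrow\quad \rd_k(s)\text{ lies between $0$ and $g$, and }|g-\rd_k(s)|\le5\delta_k .
\end{equation}
The following lemma is proved in Appendix~\ref{app:code}.

\begin{lemma}\label{lem:code}
For $I\subseteq[n]$ there is an alphabet of size $O(|I|+d^2)$ with the following property. To each $x\in\cX$ one can assign words of lengths $T_1(x),T_2(x),\dots$ and vectors $z_0=0,z_1,z_2,\dots$ such that $z_k$ is determined by the first $k$ words, $|v_x-v_{z_k}|\le\delta_k$ on $I$, and $T_k(x)\lesssim2^{kp}$. If $p<2$, then moreover $\sum_k2^{-kp}T_k(x)\lesssim1$.
\end{lemma}

\section{Upper Bound}

Fix a pair $(\bar f,\bar x)\in\lip_1\times\R^d$, unknown to the algorithm, and put $\bar h=h_{\bar f,\bar x}$ and $s_0=\norm b_p\vee\norm{A\bar x}_p$. Then $s_0^p\lesssim\norm{\bar h-b}_p^p+\norm{A\bar x}_p^p$. By Lemma~\ref{lem:adm} and a rescaling of $\eps$, it suffices to find an admissible $\hat h$ with
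\begin{equation}\label{eq:reduced}
\norm{\hat h-b}_p^p\le\norm{\bar h-b}_p^p+C\eps s_0^p .
\end{equation}
The case $s_0=0$ is trivial for both algorithms, so assume $s_0>0$.

\subsection{Adaptive Queries}

We use linear regression as a subroutine. Given a subspace $\cV$ of dimension $k$ and $\eta\in(0,1/2)$, one can find $h\in\cV$ with $\norm{h-b}_p^p\le(1+\eta)\min_{h'\in\cV}\norm{h'-b}_p^p$, with probability $0.99$, from $(k\log(2/\eta))^{O(1)}\eta^{-p}$ queries. This follows from~\cite{CP19} for $p=2$ and from~\cite{MMWY22} for the other $p>1$. We call this routine $\texttt{Linear}(\cV,\eta)$. The core of our analysis is the next theorem, proved in Appendix~\ref{app:step}.

\begin{theorem}\label{thm:step}
There are a constant $C_0$ and a procedure $\texttt{Improve}(b,\hat h)$ which, given an admissible $\hat h$, makes $L^{O(1)}(D\eps^{-p}+K\eps^{-\kappa})$ queries and returns $O(L^2)$ admissible functions with the following property. Suppose that $\norm b_p\le1$, $\norm{b-\hat h}_p\le2$, $f\in\lip_1$, $x\in\cX$ and
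\[
\Delta:=\norm{b-\hat h}_p^p-\norm{b-h_{f,x}}_p^p\ge\eps .
\]
Then, with probability at least $0.8$, a multiple $w$ of one of the returned functions satisfies $\norm{b-\hat h}_p^p-\norm{b-\hat h-w}_p^p\ge L^{-C_0}\Delta$.
\end{theorem}

\begin{algorithm}[ht]
\caption{Adaptive algorithm}\label{alg:adaptive}
\begin{algorithmic}[1]
\STATE Query $m_0=\lceil D\eps^{-p}\rceil$ independent samples from $\nu$, and let $\hat s$ be the largest $|b(i)|$ seen
\STATE $\cV\gets\{0\}$, \ $\eta\gets\eps L^{-C_0}/2$
\FOR{$\lceil L^{C_0+2}\rceil$ rounds}
\STATE $\hat h\gets\texttt{Linear}(\cV,\eta)$
\STATE For each nonzero $s=2^j\hat s$ with $j\in\mathbb Z$, $|j|\le CL$, enlarge $\cV$ by the span of $\texttt{Improve}(b/s,\hat h/s)$
\ENDFOR
\STATE Return $\texttt{Linear}(\cV,\eta)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:adaptive}
Let $p>1$. Algorithm~\ref{alg:adaptive} makes $L^{O(1)}(D\eps^{-p}+K\eps^{-\kappa})$ queries, and its output is admissible. For every $b$ and $(\bar f,\bar x)$, the output satisfies \eqref{eq:reduced} with probability at least $0.9$.
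\end{theorem}

\begin{proof}
The space $\cV$ consists of admissible functions and has dimension $L^{O(1)}$, which gives the first two claims. Let $\Delta_\cV=\min_{h\in\cV}\norm{h-b}_p^p-\norm{\bar h-b}_p^p$. This quantity never increases. In view of the last call to \texttt{Linear}, it suffices to show that its final value is $O(\eps s_0^p)$ with probability $0.97$.

First normalize so that $s_0=1$. By exchangeability, $\E\,\nu\{|b|>\hat s\}\le1/m_0$. Hence, with probability $0.98$, both $\nu\{|b|>\hat s\}\le100/m_0$ and $\hat s^p\le100m_0$. If $\hat s^{p-1}\le\eps$, convexity and H\"older's inequality give
\[
\Delta_{\{0\}}\le p\int|b|^{p-1}|\bar h|\le p\hat s^{p-1}+pM(100/m_0)^{1/p}\lesssim\eps,
\]
and we are done. Otherwise $|\log(\hat s/s_0)|\lesssim L$, so the algorithm tries a scale $s\in[s_0,2s_0)$.

Now normalize so that this $s$ equals $1$, and consider a round that starts with $\Delta_\cV\ge\eps$. With probability $0.99$, the loss of $\hat h$ is within $\eta$ of the minimum over $\cV$, and then Theorem~\ref{thm:step} applies with $\Delta\ge\Delta_\cV$. So with probability at least $3/4$ the round reduces $\Delta_\cV$ to at most
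\[
\Delta_\cV+\eta-L^{-C_0}\Delta_\cV\le(1-L^{-C_0}/2)\Delta_\cV .
\]
Initially $\Delta_\cV\le1$. The expected number of rounds until $\Delta_\cV<\eps$ is therefore $O(L^{C_0+1})$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Non-adaptive Queries}

Let $1<p<2$ and $\sigma(s)=|s|^{p/2}\sgn s$. By \eqref{eq:B}, the three quantities
\[
\tfrac12(|s|^p+|t|^p)-\bigl|\tfrac{s+t}2\bigr|^p,\qquad B(s,s-t),\qquad(\sigma(s)-\sigma(t))^2
\]
are all of order $(s-t)^2(|s|+|t|)^{p-2}$. Let $\nu_m$ be the empirical measure of $m$ independent samples from $\nu$. Put $\hat\ell(h)=\nu_m(|b-h|^p)$ and $\varrho(h,h')=\nu_m\bigl((\sigma(b-h)-\sigma(b-h'))^2\bigr)$. There is then a constant $c_1>0$ with
\begin{equation}\label{eq:mid}
\hat\ell\bigl(\tfrac{h+h'}2\bigr)\le\tfrac12\hat\ell(h)+\tfrac12\hat\ell(h')-2c_1\varrho(h,h').
\end{equation}

\begin{algorithm}[ht]
\caption{Non-adaptive algorithm}\label{alg:nonadaptive}
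\begin{algorithmic}[1]
\STATE Query $m=\lceil CdK\eps^{-1-p/2}\rceil$ independent samples from $\nu$
\STATE Let $(f_1,x_1)$ minimize $\hat\ell(h_{f,x})+\eps\norm{Ax}_p^p$, and put $h_1=h_{f_1,x_1}$
\STATE Let $(f_2,x_2)$ minimize $\hat\ell\bigl(\frac12(h_1+h_{f,x})\bigr)+c_1\varrho(h_1,h_{f,x})+\frac\eps2\norm{Ax}_p^p$, and put $h_2=h_{f_2,x_2}$
\STATE Return $\hat h=(h_1+h_2)/2$
\end{algorithmic}
\end{algorithm}

The minima in Algorithm~\ref{alg:nonadaptive} are over $\lip_1\times\R^d$ and exist by compactness. For the analysis, normalize so that $s_0=1$, and put $r=b-\bar h$, $\ell_g=|r-g|^p-|r|^p$ and $B_g=B(r,g)$. The next lemma is proved in Appendix~\ref{app:offset}.

\begin{lemma}\label{lem:offset}
Let $c_0\in(0,1/4]$, and let the constant in $m$ be large enough in terms of $p$ and $c_0$. With probability at least $0.9$ we have $\nu_m(|r|^p)\le400$ and
\begin{equation}\label{eq:offset}
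(\nu-\nu_m)(\ell_g\pm c_0B_g)\le c_0(\nu+\nu_m)(B_g)+\eps R^p/8
\end{equation}
for both signs, all powers of two $R\in[1,1/\eps]$, and all $g=\frac12(h_{f,x}+h_{f',x'})-\bar h$ with $f,f'\in\lip_1$ and $x,x'\in R\cX$.
\end{lemma}

\begin{theorem}\label{thm:nonadaptive}
Let $1<p<2$. Algorithm~\ref{alg:nonadaptive} makes $O(d\,\eps^{-1-p/2}\log n)$ non-adaptive queries, and its output is admissible. For every $b$ and $(\bar f,\bar x)$, the output satisfies \eqref{eq:reduced} with probability at least $0.9$.
\end{theorem}

\begin{proof}
Compare $(f_2,x_2)$ with $(\bar f,\bar x)$, apply \eqref{eq:mid} to $h_1$ and $\bar h$, and then compare $(f_1,x_1)$ with $(\bar f,\bar x)$. This gives
\[
\hat\ell(\hat h)+c_1\bigl(\varrho(h_1,h_2)+\varrho(h_1,\bar h)\bigr)+\tfrac\eps2\bigl(\norm{Ax_1}_p^p+\norm{Ax_2}_p^p\bigr)\le\hat\ell(\bar h)+\eps .
\]
Let $g=\hat h-\bar h$ and $R_0=\norm{Ax_1}_p\vee\norm{Ax_2}_p$. Since $\sigma$ is monotone, $\varrho(h_1,h_2)\ge\varrho(h_1,\hat h)$. The two $\varrho$-terms thus add up to at least $\frac12\varrho(\hat h,\bar h)\gtrsim\nu_m(B_g)$. For a small constant $c_0$ we conclude that
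\[
\nu_m(\ell_g+2c_0B_g)\le\eps-\eps R_0^p/2 .
\]
On the event of Lemma~\ref{lem:offset} the left side is at least $-400$, so $R_0\lesssim\eps^{-1/p}$. The least power of two $R\ge1\vee R_0$ is then at most $1/\eps$, and $R^p\le1+4R_0^p$. By \eqref{eq:offset} with the plus sign,
\[
\norm{\hat h-b}_p^p-\norm{\bar h-b}_p^p=\nu(\ell_g)\le\nu_m(\ell_g+2c_0B_g)+\eps R^p/8\le2\eps.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:erm}
If $(\bar f,\bar x)=(f^*,x^*)$, the second minimization is unnecessary. By Lemma~\ref{lem:adm} and optimality, $\int\psi(r)g=0$ for admissible $g$, so $\nu(\ell_g)=\nu(B_g)\ge0$. For $g=h_1-\bar h$, inequality \eqref{eq:offset} with the minus sign then gives $\nu(\ell_g)+\eps\norm{Ax_1}_p^p\le4\eps$. Hence the plain regularized minimizer satisfies \eqref{eq:reduced}, and $\norm{Ax_1}_p^p\lesssim\OPT+\norm{Ax^*}_p^p$.
\end{remark}

\section{Lower Bound}

\paragraph{Basic Setup.} We return to the original coordinates. A \emph{class} is a maximal set of equal nonzero rows. By Lemma~\ref{lem:adm}, an optimal solution fits the best constant on each class separately. If these constants form an $O(1)$-Lipschitz function of $\inner{a_i}x$ that vanishes at zero, then $\norm{Ax^*}_p\lesssim\norm{Ax}_p$. Instances are padded with zero rows and columns as needed. The following lemma is proved in Appendix~\ref{app:frame}.

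\begin{lemma}\label{lem:frame}
Fix an integer $l\ge1$. There is $\tau>0$ such that, for large $d$ and $1\le R\le d^l$, there are $N\asymp DR$ pairs $u_j,x_j\in\R^d$ with
\[
\inner{u_j}{x_j}=1,\qquad\inner{u_i}{x_j}\le1-\tau\quad(i\ne j),\qquad\sum_i|\inner{u_i}{x_j}|^p\lesssim R .
\]
If $p\le2$, every nonzero $\inner{u_i}{x_j}$ is at least $\tau$. The constants depend only on $p$ and $l$.
\end{lemma}

\begin{theorem}\label{thm:lower}
Fix $p>1$ and an integer $l\ge1$, and let all constants depend on $p$ and $l$. Suppose that $\eps$ is sufficiently small, $d\ge\eps^{-1/l}$ and $n\ge(d/\eps)^C$. If an algorithm makes at most $Q$ queries and achieves \eqref{eq:goal} with probability $0.9$ on every input, then
\begin{enumerate}
\item[(a)] $Q\gtrsim D\eps^{-p}$;
\item[(b)] $Q\gtrsim\eps^{-(\frac32\vee(p-1+\frac1p))}\log n$;
\item[(c)] $Q\gtrsim d\,\eps^{-1-p/2}\log n$, if $p\le2$ and the algorithm is non-adaptive.
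\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
For a small constant $c$, choose $\beta\in[c/\eps,2c/\eps]$ such that $T=\beta^{p-1}$ is an integer. Apply Lemma~\ref{lem:frame} with $R=\beta$, and let $A$ have $T$ copies of each $u_j$. Let $b$ equal $\beta$ at one uniformly random copy, say in class $J$, and zero elsewhere.

Predicting $z$ on class $J$ costs $|\beta-z|^p+(T-1)|z|^p$. This cost is at least $\beta^p-pT|z|$, and its minimizer is $O(1)$. A small constant $z>0$ shows that its minimum is at most $\beta^p-\Omega(T)$. The optimal prediction on the other classes is zero, so $\norm{Ax^*}_p^p\lesssim\norm{Ax_J}_p^p\lesssim\beta T$. The excess loss allowed by \eqref{eq:goal} is thus $O(\eps\beta T)=O(cT)$, and for small $c$ a successful output has loss at most $\beta^p-\Omega(T)$. For a suitable constant $c'$, list the classes on which its prediction has absolute value at least $c'$. This list contains $J$. It has $O(\beta)$ members, since each other member costs $\Omega(T)$.

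Fix the random bits so that the success probability over $b$ is at least $0.9$, and run the algorithm on the zero vector. Unless this run reads the planted entry, the output on $b$ is the same, and so is the list. Hence $0.9\le Q/(NT)+O(\beta/N)$. As $\beta/N\lesssim1/D$ and $d$ is large, $Q\gtrsim NT\gtrsim D\eps^{-p}$.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
\emph{The labels.} For $\theta\in\{-1,0,1\}$, let $P_\theta$ give probabilities $(\pi\pm\theta\omega)/2$ to $\pm\beta$ and $1-\pi$ to $0$, where
\[
(\pi,\omega)=(1,\beta^{-1})\ \text{ if }p\le2,\qquad(\pi,\omega)=(2\beta^{1-p},\beta^{1-p})\ \text{ if }p>2 .
\]
Put $T=\pi/\omega^2$, $R=\pi\beta^p$ and $\Delta=\omega\beta^{p-1}$. Choose $\beta$ so that $\eps R=c\Delta$ for a small constant $c$. Then $\beta\asymp\eps^{-1/2}$ for $p\le2$ and $\beta\asymp\eps^{-1}$ for $p>2$.

Each class $e$ will have a scale $s_e\le1$ and $\lceil n_0s_e^{-p}\rceil$ rows. There will be $F$ \emph{hidden} classes, and $n_0=1000FT$. The hidden classes receive independent uniform signs $\theta_e$. The labels in such a class are $s_e$ times independent draws from $P_{\theta_e}$. All other labels are zero.

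By Chebyshev's inequality, with probability $0.99$ the empirical values of $\pi$ and $\omega$ are within a factor two of the true ones in every hidden class. Assume this. By \eqref{eq:B}, for $|z|\le\beta$, predicting $s_e\theta_ez$ instead of $0$ changes the loss of a hidden class by
\[
n_0\Delta\bigl(-\Theta(1)z+\Theta(z^2)\bigr)\ \text{ if }p\le2,\qquad n_0\Delta\bigl(-\Theta(1)z+\Theta(z^2/\beta+|z|^p)\bigr)\ \text{ if }p>2 .
\]
So the optimal prediction is $O(s_e)$. By convexity, any prediction whose sign is not $\theta_e$ has excess loss $\Omega(n_0\Delta)$. Also $\OPT\lesssim Fn_0R$. In both constructions below we will check that
\begin{equation}\label{eq:norm}
\norm{Ax^*}_p^p\lesssim Fn_0R .
\end{equation}
The excess loss allowed by \eqref{eq:goal} is then $O(cFn_0\Delta)$. For small $c$, the output must therefore have the correct sign on $0.9F$ hidden classes, with probability at least $1/2$.

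\emph{The information bound.} If the labels were drawn from $P_0$ regardless of the signs, this event would have probability at most $e^{-0.32F}$, by Hoeffding's inequality. The Kullback--Leibler divergence of the true law of the signs and the transcript from this second law is thus at least $0.16F-\log2$. By the chain rule, each query to a hidden class contributes at most $\chi^2(P_{\pm1}\,\|\,P_0)=1/T$, and other queries contribute nothing. So the expected number of queries to hidden classes is $\Omega(FT)$.

Both constructions use $k_0$ scales and $(d/\eps)^{O(1)}e^{O(k_0)}$ rows. We may therefore take $k_0\asymp\log n$.

\emph{Construction for (b).} Let $J=\lfloor R^{1/p}\rfloor$. Use a single column, with one hidden class of scale $4^{-k}$ and row $4^{-k}(J+j)$ for each $k\in[k_0]$ and $j\in[J]$. This row is at distance at least $4^{-k}$ from zero and from the rows of all other classes. Hence the optimal predictions are an $O(1)$-Lipschitz function of the row, which gives \eqref{eq:norm}. We obtain $Q\gtrsim k_0JT$, where $JT\asymp\beta^3$ for $p\le2$ and $JT\asymp\beta^{p-1+1/p}$ for $p>2$.

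\emph{Construction for (c).} Apply Lemma~\ref{lem:frame} with the present $R=\beta^p$. For each $k\in[k_0]$ and $j\in[N]$, use a class of scale $s_k=(\tau/4)^k$ with row $s_ku_j$. The queries do not depend on $b$, so for some $J$ the expected number of queries to the classes $(k,J)$, $k\in[k_0]$, is at most $Q/N$. Let these be the hidden classes. The inner product with $x_J$ equals $s_k$ on class $(k,J)$, and differs from $s_k$ by at least $\tau s_k$ on every other class. Hence $\norm{Ax^*}_p^p\lesssim\norm{Ax_J}_p^p\lesssim k_0n_0R$, which is \eqref{eq:norm}. We obtain $Q\gtrsim Nk_0T\asymp d\beta^{p+2}\log n$.
\end{proof}

\appendix

\section{Additional Preliminaries}\label{app:code}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
We use a list of vectors of length at most $2\sqrt d$ that includes $y_i$ for all $i\in I$. Stage $k$ starts from a vector $z$, specified below. While some $y$ in the list and some sign satisfy $\pm\inner y{x-z}>\delta_k$, it records this pair as a letter and replaces $z$ by $z\pm\delta_ky/(4d)$. The final vector is $z_k$. Each step reduces $|x-z|^2$ by at least $\delta_k^2/(4d)$. Hence $T_k\le4d|x-z|^2/\delta_k^2$, where $z$ is the starting vector. For $p\ge2$ we start from $z=0$ and get $T_k\le4^k\le2^{kp}$.

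Let $p<2$. We first find a multiset of $N=O(d^2)$ of the Lewis-normalized rows $u_i$ whose uniform average $\E'$ satisfies
\[
\E'uu^\top\succeq I_d/2,\qquad\sup_{x\in\cX}\E'|\inner ux|^p\lesssim1 .
\]
Independent samples from $\mu$ have both properties with positive probability. For the first, the expected squared Frobenius norm of $\E'uu^\top-I_d$ is at most $d^2/N$. For the second, $|\inner ux|^p$ lies in $[0,d]$ and has mean at most $1$, so its average exceeds $2$ with probability at most $e^{-N/(3d)}$. Apply this to a $\frac12$-net of $\cX$, in the norm $\norm{A\,\cdot\,}_p$, of size at most $5^d$.

Add this multiset to the list. Start stage $k$ from the $z$ that minimizes $\E'\bigl(\inner uz-\rd_k(\inner u{z_{k-1}})\bigr)^2$. It is determined by the earlier words. Least squares is an orthogonal projection, so \eqref{eq:round} gives
\[
\tfrac12|x-z|^2\le\E'\inner u{x-z}^2\le\E'\bigl(\inner ux-\rd_k(\inner u{z_{k-1}})\bigr)^2\le\E'\bigl(\inner ux^2\wedge25\delta_k^2\bigr).
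\]
Since $p<2$, we have $\sum_k\delta_k^{p-2}(s^2\wedge25\delta_k^2)\lesssim|s|^p$ for all $s$. Thus $\sum_k\delta_k^pT_k\lesssim d$. As $\delta_k^p\asymp2^{-kp}d$, both bounds on the lengths follow.
\end{proof}

\section{The Improvement Step}\label{app:step}

We work under the hypotheses of Theorem~\ref{thm:step}. Put $r=b-\hat h$, $v=v_x$, $h=h_{f,x}$ and $g=h-\hat h$. The gain from adding a function $w$ to $\hat h$ is
\[
G(w)=\norm r_p^p-\norm{r-w}_p^p=\Phi(w)-\cB(w),\qquad\Phi(w)=p\int\psi(r)w,\quad\cB(w)=\int B(r,w).
\]
Let $\Gamma=\Phi(g)$. Since $G(g)=\Delta$, we have $\Gamma\ge\Delta\ge\eps$ and $\cB(g)\le\Gamma$. Also $\norm g_p\le4$. By H\"older's inequality,
\begin{equation}\label{eq:small}
|\Phi(w)|+\cB(w)\lesssim\int|w|(|r|+|w|)^{p-1}\lesssim\norm w_p\qquad\text{whenever }\norm w_p\lesssim1 .
\end{equation}

Let $m=\lceil L^a(D\eps^{-p}+K\eps^{-\kappa})\rceil$, where the large constant $a$ is chosen last. We take $\eps$ so small that $L^a\le e^L$, and hence $\log m\lesssim L$ with a constant independent of $a$. We write $\lessapprox$ and $\gtrapprox$ for inequalities up to a factor $L^C$ \emph{with $C$ independent of $a$}.

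\subsection{Learning a Sampling Density}

A \emph{forecast} is an admissible function $q$ whose values are powers of two in $[1,2m]$. A \emph{rule} maps each forecast $q$ to an admissible set $S(q)$.

\begin{lemma}\label{lem:forecast}
Given at most $e^H$ rules, where $H\ge1$, one can use $m$ queries to compute a random forecast $q$ with $\E\int q\lesssim1$ and the following property. For each fixed rule and $\eta\in(0,1)$, with probability at least $1-\eta$ there is $X\subseteq[n]$ such that
\[
\nu(X)\lesssim\frac H{\eta m},\qquad\int_{S(q)\setminus X}|r|^p\lesssim\frac1\eta\int_{S(q)}q .
\]
\end{lemma}

\begin{proof}
We introduce one player for each rule and one extra player. Given a forecast $q$ and $Y\in[0,m]^n$, each player has two functions $\alpha^+,\alpha^-:[n]\to[0,1]$. For a rule, with $S=S(q)$ and $t=(m/H)\int_Sq$, they are
\[
\alpha^+=\one_S\cdot(1\wedge Y/t),\qquad\alpha^-=\one_S\cdot(1\wedge q/t),
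\]
and both vanish if $S$ is empty. For the extra player, $\alpha^+=q/(3m)$ and $\alpha^-=(1+2Y)/(3m)$. Each player $e$ has a weight $W_e$. It starts at $1/2$ for the extra player and at $e^{-H}/2$ for the others.

For given weights, consider the game in which we choose $q$, an opponent chooses $Y$, and we pay $\sum_eW_e\int(\alpha_e^+-\alpha_e^-)$. Suppose that the opponent announces a distribution of $Y$. Let $\bar Y$ be $\E Y$ averaged over each set of equal rows, and let $q$ be the least power of two that is at least $1\vee\bar Y$. Then $\bar Y\le q\le1+2\bar Y$. By Jensen's inequality and the admissibility of $S(q)$, each term of the payment has nonpositive expectation. By the minimax theorem, some distribution of $q$ has nonpositive expected payment against every $Y$, and in particular against $Y=|r|^p\wedge m$. Fix this $Y$ from now on.

Repeat the following $m$ times. Draw $q$ from that distribution, draw $i\sim\nu$ independently, query $b(i)$, and multiply each $W_e$ by $1+\frac12(\alpha_e^+(i)-\alpha_e^-(i))$. Return the forecast of a uniformly random step.

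The expected total weight never increases, so the final weights satisfy $\E\log W_e\le0$. Since $\log(1+\frac12(\alpha^+-\alpha^-))\ge\alpha^+/4-\alpha^-$, the returned forecast satisfies
\[
\E\int\alpha_e^+\le4\,\E\int\alpha_e^-+\frac4m\log\frac1{W_e^{\mathrm{initial}}} .
\]
For the extra player this gives $\E\int q\lesssim1$. For a rule, $\int\alpha^-\le H/m$, so with probability $1-\eta$ we have $\int\alpha^+\le12H/(\eta m)$. On this event, $X=(S\cap\{Y>t\})\cup\{|r|^p>m\}$ has both required properties.
\end{proof}

\subsection{Reduction to Sets}

\begin{definition}
Fix $\delta>0$, $N\ge1$ and an admissible function $\chi$. An \emph{initial segment} of a set $Z$ is a set $Z\cap\{\chi\le s\}$ with $s\in\R$. A \emph{system} consists of at most $N$ disjoint admissible sets, called \emph{cells}, each with a list of $e^{O(L)}$ admissible subsets. A \emph{target} in a system is a pair $E\subseteq U$ such that $U$ is a union of initial segments of cells, $E\cap Z$ is on the list of $Z$ for every cell $Z$, and
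\begin{equation}\label{eq:target}
|\Phi(\delta\one_E)|\gtrapprox\Gamma,\qquad\cB(\delta\one_U)\lesssim\Gamma,\qquad N\norm{\delta\one_U}_p\lesssim K .
\end{equation}
A \emph{family} is a collection of at most $e^H$ systems with common $\delta\le M$, $N=e^{O(L)}$ and $\chi$, where $H\ge1$ and $H(1+\delta^p)\lessapprox D$.
\end{definition}

\begin{lemma}\label{lem:cells}
Without queries, one can construct $O(L^2)$ families and an admissible $g_0$ with $\cB(g_0)\lesssim\Gamma$, such that either $\Phi(g_0)\ge\Gamma/3$ or one of the systems has a target.
\end{lemma}

\begin{proof}
The sets $\{i:|\inner{y_i}z|>1\}$, $z\in\R^d$, have VC dimension $O(d)$. By the net theorem~\cite{HW87}, some $I\subseteq[n]$ of size $\poly(d/\zeta)$ meets each of them that has measure above $\zeta$. Let $k_1=O(L)$ be the first index with $\delta_{k_1}\le\zeta$. When $\delta_k\ge1$, take $z_k$ from Lemma~\ref{lem:code} with this $I$. When $\delta_k<1$, take $z_k$ from a fixed $(\delta_k/M)$-net of $\cX$, in the norm $\norm{A\,\cdot\,}_p$, of size at most $(3M/\delta_k)^d$. For $k\le k_1$, the vector $z_k$ then lies in a known set of size $\exp(O(LD/(1+\delta_k^p)))$, and $\nu\{|v-v_{z_k}|>\delta_k\}\le\zeta$.

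Let $\Omega$ be the set of non-light rows at which $|v-v_{z_k}|\le\delta_k$ for all $k\le k_1$. Then $\nu(\Omega^c)\lesssim L\zeta$, so $M\nu(\Omega^c)^{1/p}\le\eps e^{-L}$. By \eqref{eq:small}, functions of size $O(M)$ supported on $\Omega^c$ contribute $O(\eps e^{-L})$ to $\Phi$ and $\cB$.

Let $v_k$ be $v_{z_k}$ rounded to the nearest multiple of $\delta_k$. On each level set of $\nu$, apply to $v_k$ the Lipschitz function that maps $v$ to $h$, and round again to the nearest multiple of $\delta_k$. Call the result $h_k$, and put $g_k=\rd_k(h_k-\hat h)$. On $\Omega$ we have $|h-h_k|\le2\delta_k$, so by \eqref{eq:round} $g_k$ lies between $0$ and $g$ and within $5\delta_k$ of $g$. For $k=0$ this holds everywhere, and $g_0=\rd_0(-\hat h)$ is known. In particular $\cB(g_0)\lesssim\Gamma$. If $\Phi(g_0)<\Gamma/3$, then
\begin{equation}\label{eq:tele}
\sum_{k=1}^{k_1}\Phi\bigl((g_k-g_{k-1})\one_\Omega\bigr)\ge\Gamma/2 .
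\end{equation}

We form one family for each $k\in[k_1]$, each sign $\varsigma$ and each $t\in\{\delta_k,2\delta_k,4\delta_k,\dots,8M\}$. Its parameters are $\delta=\delta_k$, $\chi=\varsigma\hat h$ and $N=CKt/\delta$. It has one system for each possible pair $(z_k,z_{k-1})$. The cells are the level sets of $(v_k,v_{k-1})$ within blocks on which
\[
t/2<|v_k|+\delta\le t,\qquad|v_k-v_{k-1}|\le5\delta .
\]
There are at most $N$ cells, and as $t$ varies they cover $\Omega$. Within the union of the cells, put
\[
U=\{\varsigma g_k>0\}\cup\{\varsigma g_{k-1}>0\},\qquad E_j=U\cap\{g_k-g_{k-1}=j\delta\}\quad(j\in\mathbb Z,\ |j|\le10).
\]
On a cell $Z$, the functions $h_k$ and $h_{k-1}$ are constant, with $O(M/\delta)$ possible values each. So $U\cap Z$ is an initial segment, and there are $e^{O(L)}$ possibilities for $E_j\cap Z$. These form the list of $Z$.

On $\Omega$, the function $g_k-g_{k-1}$ is the sum of $j\delta\one_{E_j}$ over $t$, $\varsigma$ and $j$. By \eqref{eq:tele}, some choice of $k,t,\varsigma,j$ has $|\Phi(\delta\one_{E_j})|\gtrsim\Gamma/L^2$. On $U\cap\Omega$ we have $|g|\ge\delta$, so $\cB(\delta\one_U)\lesssim\Gamma$ by \eqref{eq:B}. Finally, on $U\cap\Omega$ we have $|v|\ge t/4$ if $t\ge10\delta$, and $|g|\ge t/10$ otherwise. Hence $t\,\nu(U)^{1/p}\lesssim1$, which is the last condition in \eqref{eq:target}.
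\end{proof}

\subsection{Fitting the Link}

\begin{lemma}\label{lem:fit}
There is $\theta=L^{-O(1)}$, independent of $a$, such that the following holds. Given a family, one can use $2m$ queries to compute $O(L^3e^H)$ admissible sets. If a system of the family has a target with $\Phi(\delta\one_E)>0$, then with probability at least $0.9$ one of these sets $\hat E$ satisfies $G(\theta\delta\one_{\hat E})\gtrapprox\Gamma$.
\end{lemma}

\begin{proof}
Call a quantity \emph{negligible} if it is $\lessapprox\Gamma L^{-a/\bar p}$.

\emph{The density.} Consider a system, a power of two $\gamma\in[1,2m]$ and a power of two $u\in[\zeta/N,1]$. For a cell $Z$, let $Z'$ be the largest initial segment of $Z\cap\{q=\gamma\}$ that has measure at most $u$. Let $S(q)$ be the union of the sets $Z'$. Apply Lemma~\ref{lem:forecast} to all these rules, with $\eta=L^{-3}$. With probability $0.98$ we have $\int q\lesssim1$, and for the target's system and all $O(L^2)$ pairs $(\gamma,u)$ there is $X$ with
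\begin{equation}\label{eq:P}
\nu(X)\lessapprox H/m,\qquad\int_{S\setminus X}|r|^p\lessapprox P:=\int_Sq .
\end{equation}
Condition on such a forecast. Note that $P\le N\gamma u$ and $P\lesssim1$. Since $\delta^pH/m\lessapprox\eps^pL^{-a}$, the norm $\norm{\delta\one_X}_p$ is negligible.

Group the pieces $U\cap Z\cap\{q=\gamma\}$ by $\gamma$ and by the $u$ for which their measure lies in $(u/2,u]$. The pieces too small for this have total measure $O(L\zeta)$ and can be ignored, by \eqref{eq:small}. So for some $(\gamma,u)$, the union $U_1$ of the $N_1$ pieces in its group and the set $E_1=E\cap U_1$ satisfy $\Phi(\delta\one_{E_1})\gtrapprox\Gamma$. Fix this pair. Each of these pieces is an initial segment of measure at most $u$, so it lies in $Z'$. Thus $U_1\subseteq S$, and $E_1$ is the union of the sets $E\cap Z'$ over these $N_1$ cells. Put
\[
\rho=\delta(N_1u)^{1/p}\asymp\norm{\delta\one_{U_1}}_p,\qquad m_1=m\gamma u\ge mP/N,\qquad\mathcal E=\rho P^{1/p'}m_1^{-1/\bar p}.
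\]

\emph{The quantity $\mathcal E$ is negligible.} By H\"older's inequality on $U_1\setminus X$ and \eqref{eq:small} on $X$,
\begin{equation}\label{eq:holder}
\Gamma\lessapprox\rho P^{1/p'} .
\end{equation}
In particular $\rho\gtrapprox\Gamma$, so $\nu(X)\le\nu(U_1)/2$. We claim that
\begin{equation}\label{eq:curv}
\rho^{\bar p}P^{\bar p/p'-1}\lessapprox\Gamma\wedge\rho^p\le\rho\,\Gamma^{1/p'} .
\end{equation}
For $p\ge2$ the left side is $\rho^pP^{p-2}\lesssim\rho^p\lesssim\cB(\delta\one_U)\lesssim\Gamma$. For $p<2$ it is $\rho^2P^{1-2/p}$. The map $s\mapsto s^{1-2/p}$ is then convex and decreasing, so Jensen's inequality and \eqref{eq:P} give
\[
\Gamma\gtrsim\delta^2\int_{U_1\setminus X}(|r|+\delta)^{p-2}\gtrapprox\rho^2(P+\rho^p)^{1-2/p}.
\]
If $\rho^p>P$, this and \eqref{eq:holder} yield $\rho^p\lessapprox\rho P^{1/p'}$. So $\rho^p\lessapprox P$ in every case, and \eqref{eq:curv} follows. Using $N\rho\lesssim K$, we get
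\[
\mathcal E^{\bar p}\le\rho^{\bar p}P^{\bar p/p'-1}\frac Nm\lessapprox\frac Km\,\Gamma^{1/p'}\le L^{-a}\eps^\kappa\Gamma^{1/p'}\le L^{-a}\Gamma^{\bar p}.
\]
So $\mathcal E$ is negligible. Comparison with \eqref{eq:holder} shows that $m_1\ge1$.

\emph{The estimator.} Let $\delta'=\theta\delta$. Put $w=|r|^p-|r-\delta'|^p$ where $|r|>\delta'$, and $w=-(2\delta')^p$ elsewhere. By \eqref{eq:B}, every set $F$ satisfies
\[
\Phi(\delta'\one_F)-C\cB(\delta'\one_F)\le\int_Fw\le G(\delta'\one_F).
\]
Thus $\int_{E_1}w\ge\theta\Phi(\delta\one_{E_1})-C\theta^{p\wedge2}\Gamma$. As $p>1$, we can fix $\theta=L^{-O(1)}$ so that this is $\gtrapprox\Gamma$. The function $W=w+(2\delta')^p$ satisfies $|W|\lesssim\delta|r|^{p-1}$.

Let $\bar q=\int q\asymp1$, and query $m$ independent samples $i_1,\dots,i_m$ from $q\nu/\bar q$. An unbiased estimate of $\int_Fw$ is
\[
\hat w(F)=\frac{\bar q}m\sum_{j=1}^m\frac{W(i_j)\one_F(i_j)}{q(i_j)}-(2\delta')^p\nu(F).
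\]
For each system, each $(\gamma,u)$ and each power of two $N_2\in[1,2N]$, the algorithm returns a set that maximizes $\hat w$ among the unions $\bigcup_Z(F_Z\cap Z')$ over at most $N_2$ cells, where $F_Z$ is on the list of $Z$. For the correct parameters and $N_1\le N_2<2N_1$, the set $E_1$ is such a union. It remains to show that the largest estimation error over these unions has negligible expectation. Markov's inequality then completes the proof.

\emph{The error.} The contribution of $X$ has expectation at most $2\int_X|W|$, which is negligible by \eqref{eq:small}. Let $e_Z$ be the largest error for a set $F_Z\cap Z'\setminus X$ with $F_Z$ on the list of $Z$, and put $\xi_j=\frac{\bar q}{m\gamma}(W\one_{Z'\setminus X})(i_j)$. Symmetrization and the subgaussian maximal inequality give
\[
\E e_Z^{p'}\lesssim L^{p'/2}\,\E\Bigl(\sum_j\xi_j^2\Bigr)^{p'/2}.
\]
If $p'\le2$, the last expectation is at most $\sum_j\E|\xi_j|^{p'}$. If $p'>2$, Rosenthal's inequality bounds it by a constant times $\sum_j\E|\xi_j|^{p'}+(\sum_j\E\xi_j^2)^{p'/2}$. Put $J_Z=u^{p'-1}\int_{Z'\setminus X}|W|^{p'}$. Then $\sum_j\E|\xi_j|^{p'}\lesssim m_1^{-p'/p}J_Z$. For $p'>2$, H\"older's inequality and $\nu(Z')\le u$ give $(\sum_j\E\xi_j^2)^{p'/2}\lesssim m_1^{-p'/2}J_Z$. Since $m_1\ge1$, \eqref{eq:P} yields in both cases
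\[
\E\sum_Ze_Z^{p'}\lessapprox m_1^{-p'/\bar p}u^{p'-1}\delta^{p'}P .
\]
The sum of any $2N_1$ of the $e_Z$ is at most $(2N_1)^{1/p}(\sum_Ze_Z^{p'})^{1/p'}$. The expectation of this bound is $\lessapprox\mathcal E$, which is negligible.
\end{proof}

\subsection{Selecting a Set}

The score used next is a lower confidence bound in the style of Catoni~\cite{Cat12}.

\begin{lemma}\label{lem:select}
Suppose we are given $\delta'>0$ and at most $e^H$ admissible sets, where $H\ge1$ and $H(1+\delta'^p)\lessapprox D$. Suppose that one of them satisfies $G(\delta'\one_E)\gtrapprox\Gamma$. With $2m$ queries one can find, with probability at least $0.9$, a set $\hat E$ among them and $\delta>0$ with $G(\delta\one_{\hat E})\gtrapprox\Gamma$.
\end{lemma}

\begin{proof}
We have $\cB(\delta'\one_E)\le\Phi(\delta'\one_E)$. By \eqref{eq:B}, taking $\delta=c\delta'$ for a small constant $c$ gives
\[
G_0:=G(\delta\one_E)\gtrapprox\Gamma,\qquad\cB(\delta\one_E)\le G_0 .
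\]
Put
\[
\eps_1=\eps L^{-a/(2p)},\qquad\lambda=\frac{\eps_1^{p-1}L^{-a/4}}{1+\delta^p},\qquad w=(|r|^p-|r-\delta|^p)\one_{\{|r|\le\delta/\eps_1\}} .
\]
Then $|w|\lesssim\delta(|r|+\delta)^{p-1}$ and $|w|\lesssim\delta^p\eps_1^{1-p}$. Where $|r|>\delta/\eps_1$, the omitted gain is $O(\eps_1|r|^p)$. So $|G(\delta\one_F)-\int_Fw|\lesssim\eps_1$ for every set $F$.

Apply Lemma~\ref{lem:forecast} to the rules $F\cap\{q=\gamma\}$, for all given sets $F$ and all $\gamma$, with $\eta=L^{-3}$. With probability $0.98$ we have $\bar q=\int q\lesssim1$, and the conclusion of the lemma holds for each $E_\gamma=E\cap\{q=\gamma\}$, with exceptional sets $X_\gamma$. Condition on such a forecast.

Query $m$ independent samples $i_j$ from $q\nu/\bar q$ and put $\xi_j(F)=\bar q\,(w\one_F/q)(i_j)$. Then $|\lambda\xi_j(F)|\le1/2$. Return the set with the largest score
\[
s(F)=\frac1{m\lambda}\sum_{j=1}^m\log(1+\lambda\xi_j(F)).
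\]
We have $\E e^{m\lambda s(F)}\le\exp(m\lambda\int_Fw)$. So with probability $0.99$, every given set satisfies $s(F)\le\int_Fw+(H+5)/(m\lambda)$. Since $m\ge L^{a/2}D\eps_1^{-p}$, the last term is at most $\eps_1$.

Let $V=\E\,\xi_1(E)^2=\bar q\int_Ew^2/q$. By $\log(1+z)\ge z-z^2$ for $|z|\le1/2$ and the inequalities of Chebyshev and Markov, with probability $0.98$,
\[
s(E)\ge\int_Ew-10\sqrt{V/m}-100\lambda V\ge G_0-O(\eps_1+\lambda V).
\]
It thus suffices to prove $\lambda V\lessapprox\eps_1+L^{-a/4}G_0$, because then $G(\delta\one_{\hat E})\ge G_0/2$ for large $a$.

\textbf{Case 1.} $p\ge2$. Here $w^2\lesssim\delta^p\eps_1^{2-p}(|r|+\delta)^p$. Since $G_0\ge0$, we have $\norm{\delta\one_E}_p\le2\norm r_p\le4$. Hence $\lambda V\lesssim\eps_1$.

\textbf{Case 2.} $1<p<2$. If $\nu(E_\gamma)\le2\nu(X_\gamma)$, add all of $E_\gamma$ to $X_\gamma$. The union $X$ of the sets $X_\gamma$ still has measure $\lessapprox H/m$. Its contribution to $\lambda V$ is at most $\int_X|w|\lesssim\norm{\delta\one_X}_p\lessapprox\eps_1$. On a nonempty set $F=E_\gamma\setminus X_\gamma$, the average $t$ of $(|r|+\delta)^p$ is $\lessapprox\gamma(1+\delta^p)$. Jensen's inequality, for the concave power $2-2/p$ and the convex power $1-2/p$, gives
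\[
\int_F(|r|+\delta)^{2p-2}\le\nu(F)\,t^{2-2/p}\le t\int_F(|r|+\delta)^{p-2}.
\]
By \eqref{eq:B}, it follows that $\int_Fw^2/q\lessapprox(1+\delta^p)\cB(\delta\one_F)$. Together these sets contribute $\lessapprox L^{-a/4}\cB(\delta\one_E)\le L^{-a/4}G_0$ to $\lambda V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
For each family from Lemma~\ref{lem:cells}, run the procedure of Lemma~\ref{lem:fit}, and pass its sets to the procedure of Lemma~\ref{lem:select} with $\delta'=\theta\delta$. Do the same with $-r$ in place of $r$, which covers targets with $\Phi(\delta\one_E)<0$. Return $g_0$ and the indicators of the selected sets. If a score is undefined, which can happen only on a failure event or when the hypotheses do not hold, select any set. This uses $O(L^2m)$ queries.

If $\Phi(g_0)\ge\Gamma/3$, then \eqref{eq:B} gives $G(cg_0)\gtrsim\Gamma$ for a small constant $c$. Otherwise some system has a target, and with probability at least $0.8$ a multiple of a returned indicator has gain $\gtrapprox\Gamma$. Since $\Gamma\ge\Delta$, the theorem follows.
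\end{proof}

\section{The Error Bound for Non-adaptive Queries}\label{app:offset}

\begin{proof}[Proof of Lemma~\ref{lem:offset}]
With probability $0.98$, no light row is sampled and $\nu_m(|r|^p)\le400$. On this event we prove \eqref{eq:offset} for $R=1$ and one sign, except with probability $O(n^{-2})$. The other values of $R$ follow by replacing $(b,\bar h)$ with $(b/R,\bar h/R)$. As $n\ge1/\eps$, a union bound then finishes the proof.

Write $F_g=\ell_g\pm c_0B_g$. Since $|g|\le2M$, the light rows contribute $O(M\zeta^{1/p})$ to $\nu(F_g)$, which is at most $\eps/16$. We ignore them from now on.

Apply Lemma~\ref{lem:code} with $I=[n]$ to $x$ and $x'$. On each block, also replace the two Lipschitz functions by elements of a $\delta_k$-net of $\lip_1$ in the uniform norm on $[-M,M]$. There is such a net of size $e^{O(2^k)}$. This produces an approximation of $g$ with uniform error at most $2\delta_k$. Let $g_k$ be its image under $\rd_k$, with $g_0=0$, and put $Z_k=F_{g_k}-F_{g_{k-1}}$. By \eqref{eq:round}, $F_g=\sum_{k\ge1}Z_k$ and $|Z_k|\lesssim\delta_k(|r|+|g|)^{p-1}\one_{\{|g|\ge\delta_k\}}$. Since $p<2$,
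\begin{equation}\label{eq:var}
\sum_k\delta_k^{-p}Z_k^2\lesssim V_g:=(|r|+|g|)^{2p-2}|g|^{2-p}.
\end{equation}
Define
\[
H_k=\lceil CK\rceil\Bigl(2^k+\sum_{j\le k}\bigl(T_j(x)+T_j(x')\bigr)\Bigr).
\]
The function $Z_k$ is determined by the first $k$ words of $x$ and $x'$ and by $O(K)$ net elements. So for given $k$ and $H$, at most $e^H$ functions $Z_k$ occur with $H_k=H$. Since $p>1$, Lemma~\ref{lem:code} gives
\begin{equation}\label{eq:ent}
\sum_k\delta_k^pH_k\lesssim dK .
\end{equation}

For all real $z$ we have $e^{z-z^2}\le1+z+z^2$. By Markov's inequality, for any fixed function $Z$ and $t,H>0$, with probability at least $1-e^{-2H}$,
\[
(\nu-\nu_m)(Z)\le t(\nu+\nu_m)(Z^2)+\frac{2H}{mt}.
\]
Fix $\lambda>0$ and apply this to every possible $Z_k$, with $H=H_k$ and $t=\lambda\delta_k^{-p}$. The total failure probability is at most $\sum_{k\ge1}\sum_{H\ge2^kK}e^{-H}=O(n^{-2})$. Summing over $k$ and using \eqref{eq:var} and \eqref{eq:ent}, we get for all $g$
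\[
(\nu-\nu_m)(F_g)\le C\lambda(\nu+\nu_m)(V_g)+\frac{CdK}{m\lambda}.
\]

Let $\eta\in(0,1)$. Where $|g|\le\sqrt\eta\,|r|$, we have $V_g\lesssim\eta^{1-p/2}|r|^p$. Elsewhere \eqref{eq:B} gives $V_g\asymp B_g(1+|r|/|g|)^p\lesssim\eta^{-p/2}B_g$. Thus $\lambda=c\eta^{p/2}$, with $c$ small in terms of $p$ and $c_0$, satisfies $C\lambda V_g\le c_0B_g+\eta|r|^p$. Hence
\[
(\nu-\nu_m)(F_g)\le c_0(\nu+\nu_m)(B_g)+404\eta+\frac{CdK}{cm\eta^{p/2}}.
\]
Take $\eta=10^{-5}\eps$. If the constant in $m$ is large enough, the last two terms add up to at most $\eps/16$.
\end{proof}

\section{Missing Proofs for the Lower Bound}\label{app:frame}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
\textbf{Case 1.} $p\le2$. Let $t=2l+1$ and $w=\lceil R^{1/(t-1)}\rceil\le2\sqrt d$. Form $\lfloor d/(tw)\rfloor$ disjoint groups of $tw$ coordinates. For each group and each $z\in[w]^t$, let $u$ equal $(e_{z_1},\dots,e_{z_t})$ on that group and zero elsewhere, where $e_1,\dots,e_w$ is the standard basis of $\R^w$. Let $x=u/t$. This gives $N\asymp dw^{t-1}\asymp dR$ pairs. Each $\inner{u_i}{x_j}$ lies in $\{0,1/t,\dots,1\}$ and equals $1$ only for $i=j$. For fixed $j$, at most $tw^{t-1}\lesssim R$ of these numbers are nonzero. Take $\tau=1/t$.

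\textbf{Case 2.} $p>2$. We use graphs of polynomials, as in~\cite{DeV07}, with a bias coordinate, as in~\cite{ILTW26}. Take a prime $w\asymp\sqrt d$ with $w^2<d$, and let $t=\lceil p\rceil+2l+1$. For large $d$ there are $N=\lceil DR\rceil\le w^t$ distinct polynomials of degree below $t$ over $\mathbb F_w$. Let $\chi_j\in\{0,1\}^{w^2}$ be the indicator of the graph of the $j$-th one, and put
\[
u_j=(\chi_j,1),\qquad x_j=\frac{(\chi_j,-t)}{w-t}.
\]
Then $\inner{u_j}{x_j}=1$. Two different graphs share fewer than $t$ points, so $-t/(w-t)\le\inner{u_i}{x_j}\le0$ for $i\ne j$. Hence $\sum_i|\inner{u_i}{x_j}|^p\lesssim1+Nd^{-p/2}\lesssim R$. Take $\tau=1$.
\end{proof}

\end{document}
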